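\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
THE HAXELL--WILFONG--WINKLER CONJECTURE\\
ON EDGE COLORINGS WITH DELAYS\\
FOR A PRIME NUMBER OF COLORS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\

1. M.\,Hall [1] proved that for any residues $r_1,\dots,r_{k-1}$ modulo $k$
there are distinct residues $x_1,\dots,x_{k-1}$ for which the sums $x_i+r_i$
are also distinct. P.\,E.\,Haxell, G.\,T.\,Wilfong and P.\,Winkler (see [2])
conjectured an extension of this theorem to bipartite multigraphs. We prove
their conjecture for every prime $k$.

Let $G$ be a finite bipartite multigraph with parts $A$, $B$ and edge set $E$,
and let each edge $e$ carry an integer $r(e)$, its \emph{delay}. A
\emph{$k$-coloring with delays} is a map $f\colon E\to\mathbb{Z}/k\mathbb{Z}$
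such that, for any two distinct edges $e$ and $e'$,
\begin{align*}
f(e)&\neq f(e') &&\text{if they have a common end in }A,\\
f(e)+r(e)&\neq f(e')+r(e') &&\text{if they have a common end in }B.
\end{align*}
Such a map is a collision-free schedule of period $k$ for messages sent from
the transmitters $A$ to the receivers $B$. The conjecture says that, whatever
the delays, a bipartite multigraph of maximum degree $\Delta$ has a
$(\Delta+1)$-coloring with delays. Hall's theorem is the case of two vertices.
A weaker conjecture, that $\Delta+o(\Delta)$ colors suffice, is due to
K.\,Ross, N.\,Bambos, K.\,Kumaran, I.\,Saniee and I.\,Widjaja [3].

N.\,Alon and V.\,Asodi [2] obtained the bound $\Delta+o(\Delta)$ for graphs
without multiple edges. They also obtained the exact bound when $\Delta+1$ is
prime for certain special multigraphs, such as even cycles with multiplied
edges. A.\,Georgakopoulos [4] settled the case $\Delta=3$. As far as we know,
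the exact conjecture had not been proved for any single value $\Delta\ge4$.

\

THEOREM 1. Let $p$ be a prime. Every bipartite multigraph of maximum degree at
most $p-1$, with arbitrary delays, has a $p$-coloring with delays. Moreover,
if a residue $s(e)$ is given for each edge $e$, the coloring can be chosen so
that $f(e)\neq s(e)$ for all $e$.

\

Neither part of the theorem can be improved. If $p$ parallel edges have a
$p$-coloring with delays, then both $f(e)$ and $f(e)+r(e)$ run through all the
residues, so the sum of the delays must be divisible by $p$. Hence $p-1$ cannot
be replaced by $p$. Nor can two colors be forbidden on each edge, since $p-1$
edges at one vertex need $p-1$ colors. The second part allows us, for example,
to prescribe an idle time slot for every transmitter.

For a composite number of colors we prove a weaker statement.

\

THEOREM 2. Let $k=mp$, where $p$ is a prime and $m$ is a positive integer.
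Every bipartite multigraph of maximum degree at most $k-2m$, with arbitrary
delays, has a $k$-coloring with delays.

\

COROLLARY. For every $\Delta\ge1$ there is an integer
$k<\Delta+3\sqrt{\Delta}+4$ such that every bipartite multigraph of maximum
degree at most $\Delta$, with arbitrary delays, has a $k$-coloring with delays.

\

Thus the Haxell--Wilfong--Winkler conjecture is true for all multigraphs when
$\Delta=4,6,10,12,16,\dots$, and the least number of colors is always at most
$\Delta+O(\sqrt{\Delta})$, which confirms the weaker conjecture. We do not
prove the exact conjecture when $\Delta+1$ is composite. Note also that the
constraints depend on the modulus, so the Corollary makes no assertion about
larger values of $k$.

The proofs use the following earlier ideas. Colorability of a graph was
expressed through the coefficients of its polynomial, reduced over a finite
field, by Yu.\,V.\,Matiyasevich [5]; see also N.\,Alon and M.\,Tarsi [6].
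Shifted Vandermonde factors were applied to Hall's problem in [7] and to delays
in [2]. The coefficient that arises is a signed count of ordinary edge
colorings, as in [8]. We evaluate it modulo $p$, for all $(p-1)$-regular
bipartite multigraphs at once, by means of D.\,G.\,Glynn's congruence for the
$(p-1)$-th power of a determinant. Glynn [9] used this congruence for Latin
squares of order $p-1$, that is, for the graph $K_{p-1,p-1}$. Theorem 2 is
deduced from Theorem 1 by iterated rounding in the manner of J.\,Beck and
T.\,Fiala [10], in the one-sided form due to T.\,Kir\'aly, L.\,C.\,Lau and
M.\,Singh [11]. All that we need from these papers is proved below.

\vspace{3mm}
2. We first reduce Theorem 1 to a statement in which the delays do not occur.

Put $d=p-1$. By adding vertices and edges we may assume that
\[
A=\{a_1,\dots,a_n\},\qquad B=\{b_1,\dots,b_n\},
\]
and that every vertex has degree exactly $d$. On the new edges we put
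$r(e)=s(e)=0$. The number of edges is then $N=nd$.

Fix a linear order on $E$ and attach a variable $x_e$ to each edge. For a
vertex $v$ with incident edges $e_1<\dots<e_d$ put
\[
V_v(x)=\prod_{1\le i<j\le d}(x_{e_j}-x_{e_i}).
\]
Write $x+r$ for the vector with coordinates $x_e+r(e)$, and consider the
following polynomial over $\mathrm{GF}(p)$:
\begin{equation}
Q(x)=\prod_{e\in E}\bigl(x_e-s(e)\bigr)\,
\prod_{a\in A}V_a(x)\,\prod_{b\in B}V_b(x+r).
\label{eqQ}
\end{equation}
The points of $\mathrm{GF}(p)^E$ at which $Q$ is non-zero are exactly the
colorings required in Theorem 1. The total degree of $Q$ is
\[
N+2n\cdot\frac{d(d-1)}{2}=Nd .
\]

Replace $x_e^p$ by $x_e$ in $Q$ for as long as this is possible. The resulting
polynomial $\overline{Q}$ takes the same values as $Q$ and has degree less than
$p$ in each variable. So if $Q$ vanishes at every point, then all coefficients
of $\overline{Q}$ are zero. Each replacement lowers the total degree of the
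monomial to which it is applied. Hence the monomial $\prod_e x_e^{d}$, whose
total degree is $Nd$, has the same coefficient in $\overline{Q}$ as in $Q$.
This coefficient depends only on the homogeneous part of $Q$ of highest degree,
which is obtained from \eqref{eqQ} by putting $r=s=0$. Therefore it suffices to
show that the integer
\[
S=\text{the coefficient of }\prod_{e\in E}x_e^{d-1}
\text{ in }\prod_{v\in A\cup B}V_v(x)
\]
is not divisible by $p$.

Let $\mathcal{C}$ be the set of ordinary proper edge colorings
$c\colon E\to\{0,\dots,d-1\}$. For $c\in\mathcal{C}$ and a vertex $v$ with
incident edges $e_1<\dots<e_d$, the sequence $c(e_1),\dots,c(e_d)$ is a
permutation of $0,\dots,d-1$. Denote its sign by $\sgn_v(c)$.

Expand each $V_v$ as a Vandermonde determinant. A term of the expansion assigns
the exponents $0,\dots,d-1$ bijectively to the edges at $v$, and it carries the
sign of this assignment. To obtain $\prod_e x_e^{d-1}$, an edge that gets the
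exponent $c(e)$ at its end in $A$ must get the exponent $d-1-c(e)$ at its end
in $B$. So the contributing choices correspond bijectively to the colorings
$c\in\mathcal{C}$. The sign of such a choice is $\sgn_a(c)$ at a vertex
$a\in A$ and $(-1)^{d(d-1)/2}\sgn_b(c)$ at a vertex $b\in B$. Consequently
\begin{equation}
S=\pm\sum_{c\in\mathcal{C}}\ \prod_{v\in A\cup B}\sgn_v(c).
\label{eqS}
\end{equation}

\vspace{3mm}
3. Next we show that the sum in \eqref{eqS} is congruent to $\pm1$ modulo $p$.

A perfect matching $M$ of $G$ joins each $a_i$ to $b_{\pi(i)}$ for some
permutation $\pi$; put $\sgn(M)=\sgn(\pi)$. A coloring $c\in\mathcal{C}$ is the
same thing as an ordered partition of $E$ into the perfect matchings
$M_h(c)=c^{-1}(h)$, $h=0,\dots,d-1$. We claim that there is a sign
$\varepsilon$, independent of $c$, such that
\begin{equation}
\prod_{v\in A\cup B}\sgn_v(c)=\varepsilon\prod_{h=0}^{d-1}\sgn M_h(c).
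\label{eqsign}
\end{equation}
(For Latin squares this is the well-known relation between the row, column and
symbol parities.)

Take the exterior algebra over the rationals with anticommuting generators
$\theta_{v,h}$, where $v\in A\cup B$ and $0\le h<d$. Let $a(e)\in A$ and
$b(e)\in B$ be the ends of an edge $e$, and put
\[
\Theta(c)=\prod_{e\in E}\bigl(\theta_{a(e),c(e)}\,\theta_{b(e),c(e)}\bigr),
\]
with the edges taken in the fixed order. The factors in parentheses commute
with one another. Grouping them by color, we get
\[
\Theta(c)=\Bigl(\prod_{h}\sgn M_h(c)\Bigr)\,\Omega,
\qquad\text{where}\quad
\Omega=\prod_{h=0}^{d-1}\prod_{i=1}^{n}
\bigl(\theta_{a_i,h}\,\theta_{b_i,h}\bigr).
\]
On the other hand, the $2N$ positions in the product $\Theta(c)$ are indexed by
the incident pairs $(v,e)$. Sort these positions by vertex, in the order
$a_1,\dots,a_n,b_1,\dots,b_n$, and within each vertex by edge. This
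rearrangement does not depend on $c$; let $\varepsilon_0$ be its sign. Then
sort the generators belonging to each vertex by color. We get
\[
\Theta(c)=\varepsilon_0\Bigl(\prod_{v}\sgn_v(c)\Bigr)\,\Omega',
\qquad\text{where}\quad
\Omega'=\prod_{v}\bigl(\theta_{v,0}\cdots\theta_{v,d-1}\bigr).
\]
Each of $\Omega$ and $\Omega'$ is the product of all the generators in an order
that does not depend on $c$. So $\Omega'=\pm\Omega\neq0$, and \eqref{eqsign}
follows.

Now we derive Glynn's congruence. Let $K$ be an infinite field of
characteristic $p$, and let
\[
R=K[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p).
\]
The homogeneous component of $R$ of degree $nd$ is spanned by the single
non-zero monomial $T=t_1^d\cdots t_n^d$. The $p$-th power of every linear form
is zero in $R$. Hence, for any $n\times n$ matrix $Y$ over $K$, the
substitution $t_i\mapsto\sum_jY_{ij}t_j$ defines an endomorphism of $R$. It
multiplies $T$ by a scalar $\chi(Y)$, and $\chi(YY')=\chi(Y)\chi(Y')$.

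For a diagonal matrix $Y$ we have $\chi(Y)=(\det Y)^d$. For an elementary
substitution $t_i\mapsto t_i+\lambda t_j$, $i\neq j$, we have $\chi(Y)=1$,
because $(t_i+\lambda t_j)^dt_j^d=t_i^dt_j^d$ in $R$. By Gaussian elimination
every square matrix is a product of matrices of these two kinds. Thus for all
$Y$
\begin{equation}
\prod_{i=1}^n\Bigl(\sum_{j=1}^nY_{ij}t_j\Bigr)^{d}=(\det Y)^{d}\,T .
\label{eqG}
\end{equation}
Since $K$ is infinite, \eqref{eqG} remains true when the entries of $Y$ are
indeterminates.

Attach a new variable $y_e$ to each edge, and let $Y_{ij}$ be the sum of the
$y_e$ over the edges joining $a_i$ to $b_j$. We compare the coefficients of
$\prod_{e\in E}y_e$ on the two sides of \eqref{eqG}.

On the left, the $i$-th factor involves only the $d$ edges at $a_i$. The
product of their variables occurs in it with the coefficient
$d!\,t_{j_1}\cdots t_{j_d}$, where $b_{j_1},\dots,b_{j_d}$ are the other ends
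of these edges. Every vertex of $B$ has degree $d$, so the coefficient on the
left is $(d!)^nT$. By Wilson's theorem this equals $(-1)^nT$.

On the right we have $\det Y=\sum_M\sgn(M)\prod_{e\in M}y_e$, the sum being
over the perfect matchings of $G$. The monomial $\prod_{e\in E}y_e$ arises in
$(\det Y)^d$ once for each ordered partition of $E$ into $d$ perfect matchings.
Hence
\begin{equation}
\sum_{c\in\mathcal{C}}\ \prod_{h=0}^{d-1}\sgn M_h(c)\equiv(-1)^n\pmod p .
\label{eqC}
\end{equation}
From \eqref{eqS}, \eqref{eqsign} and \eqref{eqC} we obtain
$S\equiv\pm1\pmod p$. This proves Theorem~1.

\vspace{3mm}
4. It remains to prove Theorem 2 and the Corollary. Let $k=mp$, put $D=p-2$,
and suppose that all degrees of $G$ are at most $k-2m=mD$. We shall first
choose the residue of $f(e)$ modulo $m$ for every edge, and then apply
Theorem 1.

Call a pair $(v,j)$ with $v\in A\cup B$ and $0\le j<m$ a \emph{node}. Call a
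pair $(e,j)$ with $e\in E$ and $0\le j<m$ an \emph{option} for $e$. The option
$(e,j)$ \emph{uses} the two nodes $(a(e),j)$ and $(b(e),j')$, where $j'$ is the
remainder of $j+r(e)$ on division by $m$. We claim that one option can be
chosen for each edge so that every node is used at most $D+1$ times.

Give each option $o$ the weight $w(o)=1/m$. Call a node \emph{crowded} if it is
used by at least $D+2$ options of positive weight. We shall change the weights,
keeping them in $[0,1]$, so that the following conditions continue to hold:
\begin{itemize}
\item the weights of the options for each edge have sum $1$;
\item the weights of the options using each crowded node have sum at most $D$.
\end{itemize}
Both hold at the start, because the sum at a node $(v,j)$ is the degree of $v$
divided by $m$. A weight equal to $0$ or $1$ will never be changed again, so a
node that is not crowded never becomes crowded.

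Suppose that the set $F$ of options with weights strictly between $0$ and $1$
is non-empty. Let $u$ be the number of edges having an option in $F$, and let
$z$ be the number of crowded nodes. For each of these $u$ edges, the weights of
its options in $F$ have sum $1$. Therefore
\[
\sum_{o\in F}\bigl(1-w(o)\bigr)=|F|-u .
\]
At a crowded node, the sum of $1-w(o)$ over the options of positive weight that
use it is at least $(D+2)-D=2$, and only options in $F$ contribute to this sum.
Every option uses two nodes, so
\begin{equation}
2z\le2\bigl(|F|-u\bigr).
\label{eqR}
\end{equation}
Equality is possible only if both nodes used by every option in $F$ are
crowded.

Consider the changes of the weights on $F$ that preserve the sum for each of
the $u$ edges and the sum at each of the $z$ crowded nodes. They are the
solutions of $u+z$ homogeneous linear equations in $|F|$ unknowns. If
\eqref{eqR} is strict, there are fewer equations than unknowns. If it is an
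equality, the sum of the node equations is twice the sum of the edge equations,
so the $|F|$ equations are dependent. In both cases there is a non-zero
solution. Move the weights along it until one of them reaches $0$ or $1$. The
two conditions are preserved, and $F$ becomes smaller.

After finitely many steps all weights are $0$ or $1$, and each edge has exactly
one option of weight $1$. By the second condition no node is then crowded. The
claim is proved.

Let $(e,j(e))$ be the option chosen for $e$, and define integers $j'(e)$ and
$r'(e)$ by
\[
j(e)+r(e)=j'(e)+m\,r'(e),\qquad 0\le j'(e)<m .
\]
Form a bipartite multigraph whose vertices are the nodes, in which the edge $e$
joins $(a(e),j(e))$ to $(b(e),j'(e))$ and has delay $r'(e)$. Its maximum degree
is at most $D+1=p-1$, so by Theorem 1 it has a $p$-coloring with delays $g$.
Define $f$ modulo $k$ by
\[
f(e)=j(e)+m\,g(e);\qquad\text{then}\quad
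f(e)+r(e)=j'(e)+m\bigl(g(e)+r'(e)\bigr).
\]
Let $e$ and $e'$ be distinct edges with a common end in $A$. If
$j(e)\neq j(e')$, then $f(e)$ and $f(e')$ differ modulo $m$. Otherwise $e$ and
$e'$ meet at a node, so $g(e)$ and $g(e')$ differ modulo $p$, and hence $f(e)$
and $f(e')$ differ modulo $k$. The same argument, with $j'$ and $g+r'$ in place
of $j$ and $g$, applies to edges with a common end in $B$. So $f$ is a
$k$-coloring with delays, and Theorem 2 is proved.

Finally, let $\Delta\ge1$. By Bertrand's postulate there is a prime $p$ with
$\lceil\sqrt{\Delta}\,\rceil+1<p\le2\lceil\sqrt{\Delta}\,\rceil+2$. Then
$D=p-2$ satisfies $\sqrt{\Delta}\le D<2\sqrt{\Delta}+2$. Put
$m=\lceil\Delta/D\rceil$ and $k=mp$. Since $k-2m=mD\ge\Delta$, Theorem 2
applies. Furthermore,
\[
k=m(D+2)<\Delta+D+\frac{2\Delta}{D}+2\le\Delta+3\sqrt{\Delta}+4,
\]
because the convex function $t+2\Delta/t$ is at most $3\sqrt{\Delta}+2$ at both
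ends of the interval $[\sqrt{\Delta},\,2\sqrt{\Delta}+2]$. This proves the
Corollary.

\begin{center}
References
\end{center}

1. Hall M. A combinatorial problem on abelian groups.
\emph{Proc. Amer. Math. Soc.}, 1952, 3, pp.\,584--587.

2. Alon N., Asodi V. Edge colouring with delays.
\emph{Combin. Probab. Comput.}, 2007, 16, pp.\,173--191.

3. Ross K., Bambos N., Kumaran K., Saniee I., Widjaja I. Scheduling bursts in
time-domain wavelength interleaved networks.
\emph{IEEE J. Sel. Areas Commun.}, 2003, 21, pp.\,1441--1451.

4. Georgakopoulos A. Delay colourings of cubic graphs.
\emph{Electron. J. Combin.}, 2013, 20:3, Paper 45.

5. Matiyasevich Yu.V. A criterion for vertex colorability of a graph stated in
terms of edge orientations (in Russian). \emph{Diskretnyi Analiz}, 1974, 26,
pp.\,65--71.

6. Alon N., Tarsi M. Colorings and orientations of graphs.
\emph{Combinatorica}, 1992, 12, pp.\,125--134.

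7. Alon N. Additive Latin transversals. \emph{Israel J. Math.}, 2000, 117,
pp.\,125--130.

8. Ellingham M.N., Goddyn L. List edge colourings of some 1-factorable
multigraphs. \emph{Combinatorica}, 1996, 16, pp.\,343--352.

9. Glynn D.G. The conjectures of Alon--Tarsi and Rota in dimension prime minus
one. \emph{SIAM J. Discrete Math.}, 2010, 24, pp.\,394--399.

10. Beck J., Fiala T. ``Integer-making'' theorems.
\emph{Discrete Appl. Math.}, 1981, 3, pp.\,1--8.

11. Kir\'aly T., Lau L.C., Singh M. Degree bounded matroids and submodular
flows. \emph{Combinatorica}, 2012, 32, pp.\,703--720.

\end{document}
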